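\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{question}{Question}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\PP}{\mathcal P}
\newcommand{\sd}{\mathbin{\triangle}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}
\title[Automorphisms of power monoids]{Automorphisms of Power Monoids:\\ Groups and the Inverse Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-empty finite subsets of a group $G$ form a monoid $\PP_\fin(G)$ under setwise multiplication. We determine its automorphisms for all but finitely many groups $G$. Each of them has the form $X \mapsto \tau[X]\,c(X)$, where $\tau$ is an automorphism of $G$ and $c$ is a homomorphism from $\PP_\fin(G)$ to the centre of $G$. The proof recovers enough edges of the Boolean cube from the multiplication alone.

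We also solve the inverse problem of Tringali and Yan. Every inclusion of groups is isomorphic to the canonical embedding of $\aut(H)$ into $\aut(\PP_{\fin,1}(H))$ for some commutative monoid $H$, where $\PP_{\fin,1}(H)$ is the reduced power monoid of $H$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Under the product $XY := \{xy : x \in X,\ y \in Y\}$, the non-empty finite subsets of a semigroup $H$ form a semigroup $\PP_\fin(H)$. If $H$ is a monoid, then so is $\PP_\fin(H)$, the \evid{finitary power monoid} of $H$. The sets containing the identity then form a submonoid $\PP_{\fin,1}(H)$, the \evid{reduced power monoid}, written $\PP_{\fin,0}(H)$ in additive notation. These are the structures in which questions on product sets and sumsets become questions on factorization; see the survey \cite{Survey}.

An automorphism $\tau$ of $H$ acts on both monoids by $X \mapsto \tau[X] := \{\tau(x) : x \in X\}$. As in \cite{TY}, we call the automorphisms obtained in this way \evid{inner}. There can be others. Tringali and Yan \cite{TY} proved that $\PP_{\fin,0}(\mathbb N)$ has exactly one, the map $X \mapsto \max X - X$. Two problems arise. The first goes back to work of Byrd, Lloyd, Pedersen, and Stepp in the 1970s, and the second is \cite[Question 2]{TY}.

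\begin{question}\label{q:direct}
Given a group $G$, what are the automorphisms of $\PP_\fin(G)$?
\end{question}

\begin{question}\label{q:inverse}
Which groups are isomorphic to $\aut(\PP_{\fin,1}(H))$ for some monoid $H$?
\end{question}

The known answers to Question \ref{q:direct} concern locally cyclic groups (for the older papers we follow the account in \cite{Survey}). Byrd et al.\ showed that all automorphisms are inner when $G$ is periodic, locally cyclic, and of order greater than $5$ \cite{BLPS77}. They also treated the subgroups of $\mathbb Q$ \cite{BLS82, BLPS84}, and \cite{BLPS84} already contains the above result on $\mathbb N$. Tringali and Wen \cite{TW} identified $\aut(\PP_\fin(\mathbb Z))$ as the product of a group of order two and the infinite dihedral group. Li, Tringali, and Wang \cite{LTW} proved that isomorphisms between power semigroups of cancellative semigroups preserve singletons; this leaves open what happens to larger sets. For the reduced monoid there is a parallel line of work, by Bhowmik and Tringali \cite{BT}, Rago \cite{Ra1, Ra2}, and Peng and Deng \cite{PD}, among others.

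In Theorem \ref{thm:main} we answer Question \ref{q:direct} for every infinite group and every finite group of order at least $30000$. The automorphisms of $\PP_\fin(G)$ are the maps
\begin{equation}\label{eq:form}
X \mapsto \tau[X]\,c(X),
\end{equation}
where $\tau \in \aut(G)$, the map $c$ is a homomorphism from $\PP_\fin(G)$ to the centre of $G$, and \eqref{eq:form} is required to permute the singletons. So the only source of non-inner automorphisms is a central translation that depends on the set, of which the term $\max X$ above is the simplest instance. (Homomorphisms from $\PP_\fin(G)$ to $G$ appear already in the theory of retractable groups \cite{BLMT}.) It follows that all automorphisms are inner if, in addition, $G$ is a torsion group or has trivial centre. For $G = \mathbb Z^d$, the translations are governed by Minkowski addition of lattice polytopes. The theorem extends to all infinite cancellative semigroups that have a group of fractions, and thereby contains the main result of \cite{TY}.

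In Theorem \ref{thm:inverse} we answer Question \ref{q:inverse}: every group occurs. More is true. Given any group $G$ and any subgroup $G_0$, there is a commutative monoid $H$, finite when $G$ is finite, such that $\aut(\PP_{\fin,1}(H)) \cong G$ and the inner automorphisms correspond to $G_0$. Thus the canonical embedding is the only general relation between $\aut(H)$ and $\aut(\PP_{\fin,1}(H))$.

The difficulty in Question \ref{q:direct} is that an automorphism need not respect inclusion, and is not known in advance to respect size. Like Tringali and Yan in \cite{TY3}, we look at the solutions $A$ of equations $AY = W$. Our point is that, if a \emph{system} of such equations has exactly two solutions, then these differ in exactly one element. This singles out a subgraph of the Boolean cube that every automorphism preserves. We find large subcubes in it, and on a subcube an automorphism has to act element by element. The proofs are elementary and self-contained.

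\subsection*{Notation and terminology.}
We often drop the braces around a single element, as in $X \cup p$, $X \setminus p$, and $Xg$. We write $X \sd Y$ for the symmetric difference, and call $|X \sd Y|$ the \evid{distance} between $X$ and $Y$. In Sects.~\ref{sec:prelim}--\ref{sec:main}, $G$ is a group with centre $Z(G)$, and $\PP := \PP_\fin(G)$. We put $X^{-1} := \{x^{-1} : x \in X\}$. The \evid{right stabilizer} of $X \in \PP$ is the finite subgroup $\{t \in G : Xt = X\}$, and the left stabilizer is defined likewise.

\section{Preliminaries}\label{sec:prelim}

We begin with some observations that will be used throughout.

\begin{remarks}\label{rem}
\begin{enumerate}[label=\textup{(\arabic*)}, leftmargin=*]
\item The units of $\PP$ are the singletons, because $|XY| \ge \max(|X|,|Y|)$. Hence an automorphism of $\PP$ induces an automorphism of $G$.
\item\label{rem:idem} The idempotents of $\PP$ are the finite subgroups of $G$. A homomorphism $c$ from $\PP$ to a group is trivial on them. If $g$ has finite order, then $g\langle g \rangle = \langle g \rangle$, and so $c(\{g\}) = 1$ too.
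\item\label{rem:stab} If the right stabilizer $K$ of $X \in \PP$ is non-trivial, then $X = X_0K$ for some $X_0$ with $|X_0| < |X|$.
\item\label{rem:inv} If $f \in \aut(\PP)$, then $X \mapsto f(X^{-1})^{-1}$ is again an automorphism of $\PP$.
\end{enumerate}
\end{remarks}

For a finite set $D \subseteq G$, put $\mu(D) := \max_{g \ne 1} |D \cap gD|$. We say that $r \in G$ is \evid{remote} from $D$ if $r \notin DD^{-1}D$. Part (i) of the next lemma is the usual greedy construction of Sidon-type sets, cf.~\cite{BS}.

\begin{lemma}\label{lem:remote}
The following hold, and so do their left-right duals.
\begin{enumerate}
\item If $r$ is remote from $D$, then $\mu(D \cup r) \le \max(\mu(D), 2)$.
\item Let $D, M \in \PP$ with $|D| > |M|$, and let $y \notin M^{-1}DD^{-1}D$. Then $D \cap My = \emptyset$, and the left stabilizer of $D \cup My$ is contained in that of $M$.
\end{enumerate}
\end{lemma}

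\begin{proof}
(i) The number $|D \cap gD|$ counts the pairs $(x,x') \in D \times D$ with $x'x^{-1} = g$. The new quotients $rx^{-1}$ and $xr^{-1}$, for $x \in D$, lie outside $DD^{-1}$. Each $g$ occurs at most once in each of these two lists.

(ii) By the choice of $y$, we have $gMy \cap D = \emptyset$ for all $g \in DD^{-1}$, and in particular for $g = 1$. Suppose that $g$ stabilizes $D \cup My$. As $|D| > |M|$, the set $gD$ meets $D$, so $g \in DD^{-1}$. Hence $gMy = My$.
\end{proof}

\begin{lemma}\label{lem:four}
Let $U \subseteq G$ be a $4$-element set with $|U \cap Ut| \le 2$ for all $t \ne 1$. Let $\theta \colon U \to G$ map $U$, and each $3$-element subset of $U$, onto a right translate of itself. Then there is $u \in G$ with $\theta(x) = xu$ for all $x \in U$.
\end{lemma}

\begin{proof}
Write $\theta[U] = Uu$ and $\theta[U \setminus x] = (U \setminus x)u_x$ for $x \in U$. Then $U \cap Uu_xu^{-1}$ has at least three elements, so $u_x = u$. Therefore $\theta(x) = xu$.
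\end{proof}

We come to the key definition. For $A, A' \in \PP$, let
\[
\mathscr C(A,A') := \{C \in \PP : CY = AY \text{ for every } Y \in \PP \text{ such that } AY = A'Y\}.
\]
This family contains $A$ and $A'$. We call $A$ and $A'$ \evid{linked} if they are distinct and it contains nothing else. The definition involves only the multiplication of $\PP$, so automorphisms send linked sets to linked sets.

\begin{lemma}\label{lem:linked}
The following hold.
\begin{enumerate}
\item Linked sets are at distance $1$.
\item Let $A \in \PP$, $p \notin A$, and $A' := A \cup p$. Suppose that for each $q \in G \setminus p$ there is $Y \in \PP$ with
\begin{equation}\label{eq:witness}
pY \subseteq AY \qquad\text{and}\qquad qY \not\subseteq (A' \setminus q)Y.
\end{equation}
Then $A$ and $A'$ are linked.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $A \cup A'$ always belongs to $\mathscr C(A,A')$. So, if $A$ and $A'$ are linked, one contains the other. Every set between them then belongs to $\mathscr C(A,A')$, which forces the distance to be $1$.

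(ii) Let $C \in \mathscr C(A,A')$. For $q$ and $Y$ as in \eqref{eq:witness}, we have $CY = AY = A'Y$. If $q \in C \setminus A'$, then $qY \subseteq CY = (A' \setminus q)Y$, which is impossible. So $C \subseteq A'$. If $q \in A \setminus C$, then $qY \subseteq AY = CY \subseteq (A' \setminus q)Y$, which is again impossible. Thus $A \subseteq C \subseteq A'$.
\end{proof}

The last lemma of this section is a form of the familiar rigidity of cubes inside cubes.

\begin{lemma}\label{lem:cube}
Let $f \in \aut(\PP)$, and let $B, \Omega \in \PP$. Suppose that the sets $B \sd T$, for $T \subseteq \Omega$, are non-empty, and that any two of them at distance $1$ are linked. Then there is an injection $\phi \colon \Omega \to G$ such that
\[
f(B \sd T) = f(B) \sd \phi[T] \qquad\text{for all } T \subseteq \Omega.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:linked}(i), we can define $\phi$ by $f(B \sd p) = f(B) \sd \phi(p)$. It is injective because $f$ is. We induct on $|T|$. Let $p$ and $q$ be distinct elements of $T$. The set $f(B \sd T)$ is at distance $1$ from both $f(B) \sd \phi[T \setminus p]$ and $f(B) \sd \phi[T \setminus q]$. So it is either $f(B) \sd \phi[T]$ or $f(B) \sd \phi[T \setminus \{p,q\}]$. The latter is the image of $B \sd (T \setminus \{p,q\})$, and is excluded by injectivity.
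\end{proof}

\section{Infinite groups}\label{sec:infinite}

In this section $G$ is infinite. We first show that Lemma \ref{lem:cube} applies to any $\Omega$.

\begin{lemma}\label{lem:scaffold}
For each $\Omega \in \PP$ there is $B \in \PP$, disjoint from $\Omega$, such that $B \cup T$ and $B \cup T \cup p$ are linked for all $T \subseteq \Omega$ and $p \in \Omega \setminus T$.
\end{lemma}

\begin{proof}
Choose a finite set $S = S^{-1}$, disjoint from $\Omega^{-1}\Omega$, with $|S| \ge 2$. Put $D := \Omega \cup \Omega S$, choose
\[
b \notin \Omega \cup \Omega(DS)^{-1}D(S \cup 1),
\]
and let $B := \Omega S \cup b$. Then $B \cap \Omega = \emptyset$. Set $A := B \cup T$ and $A' := A \cup p$, so that $pS \subseteq A$ and $A' \subseteq D \cup b$. Given $q \ne p$, we must find $Y$ satisfying \eqref{eq:witness}.

\smallskip
\textsc{Case 1:} $qs \notin A'$ for some $s \in S$. Take $Y := \{1,s\}$. The elements $p = (ps^{-1})s$ and $ps$ lie in $AY$, while $qs \notin (A' \setminus q)Y$.

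\smallskip
\textsc{Case 2:} $qS \subseteq A'$. Since $|S| \ge 2$, the set $qS$ meets $D$, and so $q \in DS$. Pick $s \in S$ with $bsb^{-1} \ne qp^{-1}$. Put $d := b^{-1}p$ and $Y := \{1, d, sd\}$. Then $pY \subseteq AY$, because
\[
p = b \cdot d, \qquad pd = (ps^{-1}) \cdot sd, \qquad psd = (ps) \cdot d.
\]
Suppose that $q = ay$ with $a \in A' \setminus q$ and $y \in Y$. Then $y \ne 1$, so $a = qp^{-1}b$ or $a = qp^{-1}bs^{-1}$. The choice of $b$ rules out $a \in D$. Also $a \ne b$, since $q \ne p$ and $qp^{-1} \ne bsb^{-1}$. This contradiction shows that $q \in qY \setminus (A' \setminus q)Y$.
\end{proof}

The next lemma reads off the image of an arbitrary set from the action on such a cube.

\begin{lemma}\label{lem:shape}
Let $f \in \aut(\PP)$. Then $|f(X)| = |X|$ for all $X \in \PP$. Moreover, for each $\Omega \in \PP$ there is an injection $\phi \colon \Omega \to G$ such that $\phi[U]$ is a right translate of $f(U)$ whenever $U \in \PP$ and $UU^{-1}U \subseteq \Omega$.
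\end{lemma}

\begin{proof}
Take $B$ from Lemma \ref{lem:scaffold} and $\phi$ from Lemma \ref{lem:cube}. Let $UU^{-1}U \subseteq \Omega$ and $p \in U$. Put $V := U^{-1}$ and $A := B \cup (\Omega \setminus U)$. We claim that
\begin{equation}\label{eq:test}
VA \ne V(A \cup p), \qquad V(A \cup x) = V(A \cup x \cup p) \quad\text{for all } x \in U \setminus p.
\end{equation}
The first relation holds because $1 \in Vp$ and $1 \notin VA$. For the second, let $u \in U$. The set $Uu^{-1}p$ is a subset of $\Omega$ of size $|U|$. It either equals $U$ or meets $\Omega \setminus U$, so in both cases it meets $A \cup x$. This means that $u^{-1}p \in V(A \cup x)$, and the claim follows.

Put $W := f(V)$ and $C := f(A) \setminus \phi(p)$. In some order, $f$ maps $A$ and $A \cup p$ to $C$ and $C \cup \phi(p)$. Likewise, it maps $A \cup x$ and $A \cup x \cup p$ to $C \sd \phi(x)$ and $(C \sd \phi(x)) \cup \phi(p)$. By the first relation in \eqref{eq:test}, there is $w \in W$ with $w\phi(p) \notin WC$. By the second,
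\[
w\phi(p) \in W(C \sd \phi(x)) \subseteq WC \cup W\phi(x) \qquad\text{for all } x \in U \setminus p.
\]
Hence $w\phi(p) \in W\phi(x)$ for all $x \in U$, that is,
\begin{equation}\label{eq:contained}
\phi[U] \subseteq f(U^{-1})^{-1}\,w\phi(p).
\end{equation}
Since $\Omega$ is arbitrary, this gives $|f(V)| \ge |V|$ for all $V \in \PP$. The same holds for $f^{-1}$, so $f$ preserves size and \eqref{eq:contained} is an equality. To finish, apply this to the automorphism of Remark \ref{rem}\ref{rem:inv} in place of $f$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $\phi, \psi \colon G \to G$ be injections fixing $1$. If $\psi[U]$ is a right translate of $\phi[U]$ for every $U \in \PP$, then $\psi = \phi$.
\end{lemma}

\begin{proof}
Let $x \ne 1$. Enlarge $\{1, \phi(x)\}$ by two elements of the infinite set $\phi[G]$, each remote from the set built so far. By the dual of Lemma \ref{lem:remote}(i), Lemma \ref{lem:four} applies to the resulting set and to $\theta := \psi \circ \phi^{-1}$. As $\theta(1) = 1$, we get $\psi(x) = \phi(x)$.
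\end{proof}

\begin{proposition}\label{prop:tau}
For each $f \in \aut(\PP)$ there is a unique $\tau \in \aut(G)$ such that $f(U)$ is a right translate of $\tau[U]$ for all $U \in \PP$.
\end{proposition}

\begin{proof}
For $g \in G$, let $D_g$ be the finite set $f(\{1,g\})f(\{1,g\})^{-1}$. For $U \in \PP$, let $\mathscr F_U$ be the set of all $\phi \in \prod_{g \in G} D_g$ such that $\phi(1) = 1$ and $\phi[U]$ is a right translate of $f(U)$. It is closed in the product topology.

Any finitely many of the $\mathscr F_U$ have a common element. Indeed, apply Lemma \ref{lem:shape} with a large $\Omega$, and multiply the resulting map on the right by a constant so that $\phi(1) = 1$. For each $g$ in one of the given sets $U$, the set $\{1,\phi(g)\}$ is a right translate of $f(\{1,g\})$, so $\phi(g) \in D_g$. The other values of $\phi$ can be chosen freely.

By compactness, some $\tau$ lies in every $\mathscr F_U$. It is injective, because $|\tau[U]| = |f(U)| = |U|$. Fix $g \in G$. As $f(Ug)$ is a right translate of $f(U)$, Lemma \ref{lem:unique} applies to $\tau$ and to $x \mapsto \tau(xg)\tau(g)^{-1}$. Hence $\tau$ is a homomorphism. It is onto: if $f(U) = \{1,g\}$, then $g \in f(U)f(U)^{-1} = \tau[UU^{-1}]$. Uniqueness follows from Lemma \ref{lem:unique}.
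\end{proof}

For the rest of the section, $f$ is an automorphism of $\PP$ that sends every set to a right translate of itself. Note that $f$ fixes every finite subgroup $K$, since $f(K)$ is both a subgroup and a coset of $K$.

\begin{lemma}\label{lem:central}
For each $U \in \PP$ there is $z \in Z(G)$ with $f(U) = Uz$.
\end{lemma}

\begin{proof}
We induct on $|U|$. If the right stabilizer $K$ of $U$ is non-trivial, write $U = U_0K$ as in Remark \ref{rem}\ref{rem:stab}. Then $f(U) = U_0zK = Uz$ for a central $z$.

Assume that $K$ is trivial, and let $f(U) = Uu$. Put $F := U^{-1}UU^{-1}U$. Call $V \in \PP$ \emph{separated} if $v'v^{-1} \notin F$ for all distinct $v, v' \in V$. Since $f(UV) = f(U)f(V)$, we have $UuV = UVt$ for some $t \in G$. Let $V$ be separated and $v \in V$. If $Uuv$ met both $Uv't$ and $Uv''t$, with $v', v'' \in V$, then $v''v'^{-1} \in F$, and so $v' = v''$. Thus $Uuv = Uv't$ for a single $v' \in V$, and $uv = v't$ because $K$ is trivial. Therefore $uV = Vt$.

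Now let $y \notin F$. By the dual of Lemma \ref{lem:remote}(i), we can enlarge $\{1,y\}$ to a separated $4$-element set satisfying the hypothesis of Lemma \ref{lem:four}, since only finitely many elements must be avoided at each step. Its subsets are separated too. So that lemma applies to $v \mapsto uv$, and gives $uy = yu$. The centralizer of $u$ is thus cofinite in $G$, and hence equal to $G$.
\end{proof}

We call $z \in Z(G)$ a \evid{shift} of $U$ if $f(U) = Uz$. If the centre has torsion, a set may have several shifts, and we have to show that they can be chosen multiplicatively.

\begin{lemma}\label{lem:anchor}
Let $N$ be a finite central subgroup, and let $E, E' \in \PP$ satisfy $EN = E'N =: M$. Let $R$ be the right stabilizer of $M$, and suppose that $E \cap x_0R = E' \cap x_0R \ne x_0R$ for some $x_0 \in M$. If $z$ and $z'$ are shifts of $E$ and $E'$, resp., then $z^{-1}z'$ stabilizes $E \cap x_0R$.
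\end{lemma}

\begin{proof}
Note that $N \subseteq R$, so $E \cap x_0R \ne \emptyset$. Put $Y_1 := \{y \in MM^{-1} : x_0 \notin yM\}$. The set $Y_1M$ is a union of left cosets of $R$, and it avoids $x_0R$. It contains every $x \in M \setminus x_0R$. Indeed, $Mx^{-1} \ne Mx_0^{-1}$ for such an $x$, so there is $y \in xM^{-1} \setminus x_0M^{-1}$; and then $y \in Y_1$ and $x \in yM$. With $Y := 1 \cup Y_1N$, we obtain
\[
YE = (E \cap x_0R) \cup Y_1M = YE' =: W.
\]
Applying $f$ to $YE = YE'$ and using Lemma \ref{lem:central}, we see that $z^{-1}z'$ stabilizes $W$. A central element permutes the left cosets of $R$, and $x_0R$ is the only one that $W$ meets but does not contain. The conclusion follows.
\end{proof}

\begin{proposition}\label{prop:hom}
There is a homomorphism $c \colon \PP \to Z(G)$ with $f(X) = Xc(X)$ for all $X \in \PP$.
\end{proposition}

\begin{proof}
Let $\Theta$ be the torsion subgroup of $Z(G)$. Call $X \in \PP$ \emph{pointed} if $X \cap x\Theta = \{x\}$ for some $x \in X$. A central element that stabilizes a non-empty finite set lies in $\Theta$, so a pointed set has a unique shift.

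\smallskip
\textsc{Claim.} If $X\Theta = X'\Theta$ and $X'$ is pointed, then the shift $z'$ of $X'$ is a shift of $X$.

\smallskip
Choose a finite subgroup $N$ of $\Theta$ with $XN = X'N =: M$. We may assume $N \ne \{1\}$, or else $X = X'$. Let $R$ be the right stabilizer of $M$, and let $z$ be a shift of $X$. Since $Mz = f(M) = Mz'$, we have $z^{-1}z' \in R$. It therefore suffices to show that $z^{-1}z'$ stabilizes $X \cap x_0R$ whenever $x_0 \in M$ and $x_0R \not\subseteq X$.

Choose $y$ with $yM \cap M = \emptyset$. By the dual of Lemma \ref{lem:remote}(ii), there is $y'$ such that $M$, $yM$, $y'M$ are pairwise disjoint and their union has right stabilizer $R$. Put $V := \{1,y,y'\}$ and
\[
E_1 := VX, \qquad E_2 := X \cup yX' \cup y'X', \qquad E_3 := VX'.
\]
Then $E_iN = VM$ for each $i$. If $v$ is a shift of $V$, then $z_1 := vz$ and $z_3 := vz'$ are shifts of $E_1$ and $E_3$. Let $z_2$ be a shift of $E_2$.

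The sets $E_1$ and $E_2$ agree on $M$. So $z_1^{-1}z_2$ stabilizes $X \cap x_0R$, by Lemma \ref{lem:anchor}. Next, let $X' \cap x_1\Theta = \{x_1\}$. The sets $E_2$ and $E_3$ agree on $yx_1R$, and do not contain this coset, because $N \ne \{1\}$. By Lemma \ref{lem:anchor} again, $z_2^{-1}z_3$ stabilizes the pointed set $y(X' \cap x_1R)$, and hence $z_2 = z_3$. Thus $z^{-1}z' = z_1^{-1}z_2$, and the claim is proved.

\smallskip
Given $X$, pick one element from each coset of $\Theta$ that meets $X$. This yields a pointed set $X'$ with $X'\Theta = X\Theta$. By the claim, all pointed sets with this property have the same shift $c(X)$, and $f(X) = Xc(X)$.

Let $X, Y \in \PP$ and $w \in XY$. Choose $X'$ as above. Choose $Y'$ in the same way, but pick the element $x^{-1}w$ whenever the coset in question is $x^{-1}w\Theta$ for some $x \in X'$. This is consistent, as distinct $x \in X'$ give distinct cosets. Then $X'Y' \cap w\Theta = \{w\}$. So $X'Y'$ is pointed, $X'Y'\Theta = XY\Theta$, and $c(X)c(Y)$ is a shift of $X'Y'$. Hence $c(XY) = c(X)c(Y)$.
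\end{proof}

\section{Finite groups}\label{sec:finite}

In this section $G$ is finite. Here links are plentiful, even among small sets. We call $p \in X$ \evid{loose} in $X$ if $g(X \setminus p) \subseteq X$ for some $g \ne 1$.

\begin{lemma}\label{lem:loose}
If $|X| \ge 2$ and $p \in X$ is not loose, then $X \setminus p$ and $X$ are linked.
\end{lemma}

\begin{proof}
Put $A := X \setminus p$. Given $q \ne p$, let $Y$ be the complement in $G$ of $(X \setminus q)^{-1}q$. Then $1 \in Y$ and $q \notin (X \setminus q)Y$. By Lemma \ref{lem:linked}(ii), it remains to check that $pY \subseteq AY$.

Suppose that $y \in Y$ and $py \notin AY$. Then $A^{-1}py \subseteq (X \setminus q)^{-1}q$, that is, $qy^{-1}p^{-1}A \subseteq X \setminus q$. As $p$ is not loose, this forces $y = p^{-1}q$. But $p \in X \setminus q$, so $y \notin Y$, a contradiction.
\end{proof}

Set $\delta(X) := |X| - \mu(X) = \min_{g \ne 1}|X \setminus gX|$. Thus $\delta(X) \ge 1$ if and only if the left stabilizer of $X$ is trivial, and $X$ has no loose element if $\delta(X) \ge 2$. Adding or removing one element changes $\delta$ by at most $1$. If $D_i$ arises from $D$ by adjoining $i$ elements, each remote from the set built so far, then Lemma \ref{lem:remote}(i) gives
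\begin{equation}\label{eq:delta}
\delta(D_i) \ge \min(\delta(D) + i,\ |D| + i - 2).
\end{equation}

\begin{proposition}\label{prop:finite}
If $|G| \ge 30000$, then every automorphism of $\PP$ is inner.
\end{proposition}

\begin{proof}
Let $f \in \aut(\PP)$. After composing with an inner automorphism, we may assume that $f$ fixes the singletons, so that $f(gXh) = gf(X)h$. We prove that $f$ is the identity. Since $31^3 = 29791$, every set of size at most $31$ has at least three remote elements.

\smallskip
\textsc{Step 1:} \emph{Small sets with $\delta \ge 4$.} Call $X$ \emph{stiff} if $\delta(X) \ge 4$. In this case all sets within distance $2$ of $X$ have $\delta \ge 2$. By Lemmas \ref{lem:loose} and \ref{lem:cube}, there is then a permutation $\pi_X$ of $G$ with
\[
f(X \sd T) = f(X) \sd \pi_X[T] \qquad\text{whenever } |T| \le 2.
\]
Put $B_X := f(X) \sd \pi_X[X]$. The displayed formula shows that stiff sets at distance $1$ have the same pair $(\pi_X, B_X)$.

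Let $X$ and $X'$ be stiff, each of size at most $13$. Choose $r_1, \ldots, r_6$ in turn, with $r_i$ remote from $X \cup X' \cup \{r_1, \ldots, r_{i-1}\}$. Starting from $X$, adjoin the $r_i$ one by one, and then delete the elements of $X$ one by one. By \eqref{eq:delta}, all sets on this path are stiff. The same goes for $X'$, and the two paths have the same end. So all stiff sets of size at most $13$ share one pair $(\pi, B)$; and such sets exist, by \eqref{eq:delta}.

If $X$ is stiff, then so is $gXh$. It follows that $\pi(gxh) = g\pi(x)h$ and $gBh = B$ for all $g, h, x \in G$. Hence $B$ is $\emptyset$ or $G$, and $\pi$ is multiplication by a central element $z$. Thus
\begin{equation}\label{eq:zB}
f(X) = zX \sd B
\end{equation}
for every stiff $X$ of size at most $13$.

\smallskip
\textsc{Step 2:} \emph{Eq.~\eqref{eq:zB} holds if $2 \le |X| \le 9$ and $\delta(X) \ge 1$.} By \eqref{eq:delta}, adjoining remote elements to $X$ keeps $\delta \ge 1$, and after four steps gives a stiff set of size at most $13$. So it suffices to prove \eqref{eq:zB} for a set $D$ with $2 \le |D| \le 12$ and $\delta(D) \ge 1$, assuming that it holds for $D \cup r$ whenever $r$ is remote from $D$.

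Such an $r$ is not loose in $D \cup r$. Indeed, if $gD \subseteq D \cup r$, then $gD$ meets $D$. So $g \in DD^{-1}$ and $r \notin gD$, whence $gD = D$ and $g = 1$. By Lemma \ref{lem:loose}, $f(D)$ is therefore at distance $1$ from $(zD \sd B) \sd zr$ for three different elements $r$. The only set with this property is $zD \sd B$.

\smallskip
\textsc{Step 3:} \emph{Sets of size at most $3$.} Take a $3$-element set $V \ni 1$ with $\delta(V) \ge 1$; it exists by \eqref{eq:delta}. Choose $y \notin V^{-1}V$, put $D := V \cup Vy$, and choose $y' \notin V^{-1}DD^{-1}D$. Let $V' := \{1,y,y'\}$. Then $\delta(V') \ge 1$, because $y'$ is remote from $\{1,y\}$. Also $\delta(VV') \ge 1$, by Lemma \ref{lem:remote}(ii). So Step 2 applies to $V$, $V'$, and $VV'$.

If $B = G$, then $f(V)$ and $f(V')$ each contain more than half of $G$, and their product is $G$, whereas $f(VV') \ne G$. Hence $B = \emptyset$. Now $z^2VV' = zVV'$, and so $z = 1$.

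Thus $f$ fixes every set of size at most $3$ with trivial left stabilizer. The other sets of size at most $3$ are cosets of subgroups. But $f$ fixes every subgroup $K$, since $f(K)$ is a subgroup with the same left stabilizer as $K$.

\smallskip
\textsc{Step 4:} \emph{All sets.} Let $|X| \ge 4$, and assume that $f$ fixes all smaller sets. Suppose first that $X$ has two elements $p, p'$ that are not loose. Then $f(X)$ is at distance $1$ from $X \setminus p$ and from $X \setminus p'$, so it equals $X$ or $X \setminus \{p,p'\}$. The latter set is its own image, so $f(X) = X$.

Otherwise $X$ has two loose elements $p, p'$, say $g(X \setminus p) \subseteq X$ and $g'(X \setminus p') \subseteq X$ with $g, g' \ne 1$. If $p \in g(X \setminus p)$, then $X = \{1,g\}(X \setminus p)$, and similarly for $p'$. In the remaining case, $g$ stabilizes $X \setminus p$ and $g'$ stabilizes $X \setminus p'$. Then $g^{-1}p'$ and $g'^{-1}p$ lie in $X \setminus \{p,p'\}$, and hence
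\[
X = \{1,g,g'\}\,(X \setminus \{p,p'\}).
\]
In each case $X$ is a product of two smaller sets, and is fixed by $f$.
\end{proof}

Some restriction on the order is necessary. If $|G| = 3$, then translating all $2$-element sets by a generator, and fixing the other sets, defines a non-inner automorphism.

\section{Main result}\label{sec:main}

We can now answer Question \ref{q:direct}. Since $\PP_\fin(G)$ determines $G$ as its group of units, the theorem also describes all isomorphisms between such monoids.

\begin{theorem}\label{thm:main}
Let $G$ be a group that is infinite or has order at least $30000$. The automorphisms of $\PP_\fin(G)$ are exactly the maps
\[
X \mapsto \tau[X]\,c(X),
\]
where $\tau \in \aut(G)$ and $c \colon \PP_\fin(G) \to Z(G)$ is a homomorphism such that $g \mapsto \tau(g)c(\{g\})$ is a bijection of $G$. The pair $(\tau,c)$ is determined by the automorphism.
\end{theorem}

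\begin{proof}
If $G$ is finite, then $XG = G$ shows that $c$ must be trivial, and the theorem reduces to Proposition \ref{prop:finite}. So let $G$ be infinite. Given $f \in \aut(\PP)$, take $\tau$ from Proposition \ref{prop:tau}. Applying Proposition \ref{prop:hom} to $X \mapsto \tau^{-1}[f(X)]$, we find that $f$ has the stated form. The bijectivity condition holds because $f$ permutes the units.

Conversely, consider a map $f$ of this form; it is clearly an endomorphism. To prove it bijective, we may assume that $\tau$ is the identity. Then $\sigma(g) := gc(\{g\})$ defines an automorphism of $G$, which permutes $Z(G)$. We have $f(Xz) = Xc(X)\sigma(z)$ for all central $z$. Choosing $z$ with $\sigma(z) = c(X)^{-1}$ shows that $f$ is onto. If $f(X') = f(X)$, then $X' = Xz$ for a central $z$, and $\sigma(z)$ stabilizes $X$. So $z$ has finite order, and $\sigma(z) = z$ by Remark \ref{rem}\ref{rem:idem}. Hence $X' = X$.

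Finally, $\tau$ is unique by Proposition \ref{prop:tau}. So any two choices of $c$ agree on the sets with trivial right stabilizer. By Remarks \ref{rem}\ref{rem:idem}--\ref{rem:stab} and induction on size, they agree everywhere.
\end{proof}

\begin{corollary}
Let $G$ be as in Theorem \ref{thm:main}. If $G$ has trivial centre or is a torsion group, then every automorphism of $\PP_\fin(G)$ is inner.
\end{corollary}

\begin{proof}
The first case is immediate. In the second, let $x \in X \in \PP$ and $p \in G$, and put $K := \langle x^{-1}p \rangle$. Then $(X \cup p)K = XK$, so $c(X \cup p) = c(X)$. Hence $c$ is constant, and therefore trivial.
\end{proof}

Let $\Pi_d$ be the monoid of lattice polytopes in $\mathbb R^d$, taken up to translation, under Minkowski addition.

\begin{corollary}
For every $d \ge 1$,
\[
\aut(\PP_\fin(\mathbb Z^d)) \cong \mathrm{Hom}(\Pi_d, \mathbb Z^d) \rtimes \bigl(\mathrm{GL}_d(\mathbb Z) \times \mathrm{GL}_d(\mathbb Z)\bigr),
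\]
where one copy of $\mathrm{GL}_d(\mathbb Z)$ acts on $\mathbb Z^d$ and the other on $\Pi_d$.
\end{corollary}

\begin{proof}
Let $Q$ be the monoid of translation classes of non-empty finite subsets of $\mathbb Z^d$. Taking lexicographic minima gives $\PP_\fin(\mathbb Z^d) \cong \mathbb Z^d \times Q$. By Theorem \ref{thm:main}, an automorphism acts on the units by some $\sigma \in \mathrm{GL}_d(\mathbb Z)$, and on $Q$ by a unique $\tau \in \mathrm{GL}_d(\mathbb Z)$. The homomorphism that sends it to $(\sigma,\tau)$ is split by the componentwise action on $\mathbb Z^d \times Q$, and its kernel is $\mathrm{Hom}(Q,\mathbb Z^d)$.

Taking convex hulls maps $Q$ homomorphically onto $\Pi_d$. It remains to see that $c(X)$ depends only on the convex hull of $X$. If $p$ is a lattice point of this hull, there are $x_1, \ldots, x_m \in X$, with $m \ge 1$ and repetitions allowed, such that $\sum_i (p - x_i) = 0$. The set $Y$ of partial sums of this sum satisfies $p + Y \subseteq X + Y$. Hence $c(X \cup p) = c(X)$.
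\end{proof}

For $d = 1$ we have $\Pi_1 \cong \mathbb N$, and we recover the group found in \cite{TW}. The next corollary applies, in particular, to every infinite cancellative commutative semigroup.

\begin{corollary}\label{cor:ore}
Let $H$ be a subsemigroup of an infinite group $G$ with $G = H^{-1}H$. The automorphisms of $\PP_\fin(H)$ are exactly the restrictions of those maps of Theorem \ref{thm:main} that send $\PP_\fin(H)$ onto itself.
\end{corollary}

\begin{proof}
We must extend a given $f \in \aut(\PP_\fin(H))$ to $\PP$. By induction on size, each $X \in \PP$ satisfies $hX \subseteq H$ for some $h \in H$.

The singletons are the right cancellable elements of $\PP_\fin(H)$. Indeed, if $|X| \ge 2$, choose $h \in H$ with $A := hXX^{-1} \subseteq H$; then $AX = (A \setminus h)X$. So $f$ induces an automorphism $\sigma$ of $H$ (this is also a case of \cite{LTW}).

For $X \in \PP$, put $F(X) := \sigma(h)^{-1}f(hX)$, where $h \in H$ and $hX \subseteq H$. This does not depend on $h$, as any two elements of $H$ have a common left multiple in $H$. Clearly $F$ extends $f$. Given $X, Y \in \PP$, choose $k, h \in H$ with $kY \subseteq H$ and $hXk^{-1} \subseteq H$. Then $f(hXk^{-1})\sigma(k) = f(hX)$, and so
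\[
F(XY) = \sigma(h)^{-1}f(hXk^{-1})f(kY) = F(X)F(Y).
\]
The same construction applied to $f^{-1}$ gives the inverse of $F$.
\end{proof}

For example, let $f \in \aut(\PP_{\fin,0}(\mathbb N))$. Then $X \mapsto \min X + f(X - \min X)$ is an automorphism of $\PP_\fin(\mathbb N)$. By Corollary \ref{cor:ore}, $f(X)$ is a translate of $\varepsilon X$ for a fixed sign $\varepsilon$. As $\min f(X) = 0$, the map $f$ is the identity or $X \mapsto \max X - X$. This is the theorem of \cite{BLPS84, TY}.

\section{The inverse problem}\label{sec:inverse}

We now turn to Question \ref{q:inverse}. By a \evid{semilattice} we mean a commutative monoid $H$ in which every element is idempotent. It is ordered by $x \le y \Leftrightarrow xy = x$, and the product is the meet. We write $x \parallel y$ if $x$ and $y$ are incomparable.

Let $\Sigma(H)$ be the group of all permutations $\pi$ of $H$ that fix $1$, preserve $\parallel$ in both directions, and satisfy $\pi(xy) = \pi(x)\pi(y)$ whenever $x \parallel y$. It contains $\aut(H)$, but its elements may reverse the order of a comparable pair. Reduced power monoids are blind to such reversals; compare the examples in \cite{TY2}. We show that, for semilattices, they are blind to nothing else.

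\begin{proposition}\label{prop:semilattice}
If $H$ is a semilattice, then the automorphisms of $\PP_{\fin,1}(H)$ are exactly the maps $X \mapsto \pi[X]$ with $\pi \in \Sigma(H)$.
\end{proposition}

\begin{proof}
These maps are automorphisms, because $XY = X \cup Y \cup \{xy : x \in X,\ y \in Y,\ x \parallel y\}$ for all $X, Y \in \PP_{\fin,1}(H)$.

Let $f$ be any automorphism. The idempotents of $\PP_{\fin,1}(H)$ are the finite submonoids of $H$. For such a submonoid $M$, we have $X \subseteq M$ if and only if $XM = M$. So $f$ permutes the minimal non-trivial finite submonoids, which are the sets $\{1,x\}$ with $x \ne 1$. Write $f(\{1,x\}) = \{1,\pi(x)\}$, where $\pi$ is a permutation of $H$ fixing $1$. Then $f(M) = \pi[M]$ for every finite submonoid $M$. The submonoid $\{1,x\}\{1,y\} = \{1,x,y,xy\}$ has four elements if and only if $x \parallel y$. It follows that $\pi \in \Sigma(H)$. We may thus assume that $f$ fixes every finite submonoid, and must show that it is the identity.

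Suppose not. Finitely generated semilattices are finite, so some finite submonoid $M$ contains a set that is moved by $f$. Let $X$ be a maximal such subset of $M$, and put $X' := f(X)$. Then $X' \subseteq M$. As $f$ fixes each $\{1,z\}$, we have
\[
K := \{z \in M : Xz \subseteq X\} = \{z \in M : X'z \subseteq X'\} \subseteq X \cap X'.
\]
If $z \in M \setminus K$, then $X\{1,z\}$ properly contains $X$, and so it is fixed by $f$. This gives
\[
X \cup Xz = X' \cup X'z \qquad\text{for all } z \in M \setminus K.
\]
The two displays are symmetric in $X$ and $X'$, so we may suppose that there is $x \in X \setminus X'$. Then $x \in X'z$, and hence $x \le z$, for all $z \in M \setminus K$. Since $x \notin K$, there is $y \in X$ with $xy \notin X$. In particular $xy \in M \setminus K$, so $x \le xy$. Thus $xy = x \in X$, a contradiction.
\end{proof}

We need a version of the theorem of Frucht \cite{Fr}, de Groot \cite{dG}, and Sabidussi \cite{Sa}, and include the standard construction.

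\begin{lemma}\label{lem:graph}
For every group $G$ there is a simple graph $\Gamma$ without isolated vertices, finite if $G$ is finite, such that $\aut(\Gamma) \cong G$ and some vertex has trivial stabilizer.
\end{lemma}

\begin{proof}
Well-order $G$. Take six classes of vertices, $x_g$, $a_{g,h}$, $a'_{g,h}$, $c_h$, $c'_h$ (for $g, h \in G$), and a single vertex $\ast$. Join $a_{g,h}$ to $x_g$, $a'_{g,h}$, and $c_h$. Join $a'_{g,h}$ to $x_{gh}$, and $c_h$ to $c'_k$ whenever $h \le k$. Join $\ast$ to all the $c_h$ and $c'_h$. Finally, attach a pendant path of length $i$ to each vertex of the $i$th class.

The vertices of the six classes are those of degree at least $3$, and the pendant paths tell the classes apart. So an automorphism preserves each class. Inclusion of neighbourhoods among the $c'_k$ recovers the well-ordering of the $c_h$. Hence every $c_h$ is fixed, and then so is every $c'_k$. If $x_g$ is sent to $x_{\lambda(g)}$, then $a_{g,h}$ and $a'_{g,h}$ are sent to $a_{\lambda(g),h}$ and $a'_{\lambda(g),h}$, and so $\lambda(gh) = \lambda(g)h$. Thus $\lambda$ is a left translation, and it determines the automorphism. Conversely, every left translation arises in this way. The stabilizer of $x_1$ is trivial.
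\end{proof}

\begin{theorem}\label{thm:inverse}
Let $G$ be a group and $G_0$ a subgroup of $G$. There exist a semilattice $H$ and an isomorphism from $\aut(\PP_{\fin,1}(H))$ to $G$ that carries the group of inner automorphisms onto $G_0$. If $G$ is finite, then $H$ can be chosen finite.
\end{theorem}

\begin{proof}
We first build two different orders that look the same to $\Sigma$. On the set $\{o,a,b,c,d\}$, take the order generated by
\[
o < a < c, \qquad o < b < c, \qquad b < d.
\]
Adjoin an element $t$, at the top to obtain an ordered set $D^+$, or at the bottom to obtain $D^-$. Write $D$ for the underlying set. In both orders the incomparable pairs are $\{b,a\}$, $\{a,d\}$, $\{d,c\}$, with meets $o$, $o$, $b$, resp.

Only the identity of $D$ preserves these pairs and their meets. Indeed, the pairs form a path $b, a, d, c$. Reversing it would send $o = ab$ to $dc = b$, although $o$ is not on the path. So $a, b, c, d$ are fixed, and then so are $o$ and $t$.

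Let $\Gamma = (V,E)$ be as in Lemma \ref{lem:graph}, and identify $\aut(\Gamma)$ with $G$. Let $V_0$ be the $G_0$-orbit of a vertex with trivial stabilizer. The setwise stabilizer of $V_0$ in $G$ is then $G_0$. Order the disjoint union
\[
H := \{0,1\} \sqcup V \sqcup E \sqcup (V \times D)
\]
as follows. The elements $0$ and $1$ are the least and the greatest. A vertex $v$ lies below the edges incident with it and below all elements of the \emph{block} $\{v\} \times D$. This block is ordered as $D^+$ if $v \in V_0$, and as $D^-$ otherwise. There are no other relations. Two incomparable elements that do not share a block have at most one common lower bound besides $0$. So $H$ is a semilattice.

Neither the relation $\parallel$ nor the meets of incomparable pairs depend on $V_0$. Hence each $\gamma \in G$ yields an element $\pi_\gamma$ of $\Sigma(H)$, which acts as $\gamma$ on $V \sqcup E$ and sends $(v,s)$ to $(\gamma v, s)$.

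Conversely, let $\pi \in \Sigma(H)$. It fixes $0$, the only element other than $1$ that is comparable with everything. It also preserves the relation $\prec$, where $x \prec y$ means that $x = yy'$ for some $y' \parallel y$. Of course, $x \prec y$ implies $x < y$. If $v$ is a vertex, $e$ is an edge at $v$, and $s \in D$, then $v$ is the meet of the incomparable elements $e$ and $(v,s)$. So $v \prec e$ and $v \prec (v,s)$. Among the elements of $H \setminus \{0,1\}$, we can therefore recognize the following:
\begin{itemize}
\item the vertices, as those $y$ for which there is no $x \ne 0$ with $x \prec y$;
\item the edge $\{v,w\}$, as the only $y$ with $v \prec y$ and $w \prec y$;
\item the block of $v$, as the set of all $y$ for which $v$ is the only vertex with $v \prec y$.
\end{itemize}
Thus $\pi$ induces some $\gamma \in \aut(\Gamma)$, and maps the block of $v$ onto that of $\gamma v$. By the rigidity of $D$, we get $\pi = \pi_\gamma$.

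So $\Sigma(H) \cong G$. Moreover, $\pi_\gamma$ is an automorphism of $H$ if and only if it preserves the order, that is, if and only if $\gamma V_0 = V_0$. The theorem now follows from Proposition \ref{prop:semilattice}.
\end{proof}

\section{Prospects for future research}\label{sec:future}

Theorem \ref{thm:main} leaves out the finitely many groups of order less than $30000$. This bound comes from a crude count of remote elements, and we expect the true exceptions to be very small.

\begin{question}
Which finite groups $G$ admit a non-inner automorphism of $\PP_\fin(G)$?
\end{question}

Corollary \ref{cor:ore} depends on the existence of common left multiples. Without them, the test \eqref{eq:test} is not available. The first case to consider is that of finite languages.

\begin{question}
If $H$ is a free monoid on at least two generators, is every automorphism of $\PP_\fin(H)$ inner?
\end{question}

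Lastly, Theorem \ref{thm:main} directs attention to the homomorphisms from $\PP_\fin(G)$ to abelian groups. They are trivial when $G$ is torsion, and factor through convex hulls when $G = \mathbb Z^d$. It would be interesting to describe them for free groups, and so to make $\aut(\PP_\fin(F \times \mathbb Z))$ fully explicit when $F$ is free.

\end{document}
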